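# Nilpotent orbits and representations of $p$-adic classical groups modulo 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a symplectic, orthogonal or unitary group over a non-Archimedean local field with residue field of odd cardinality $q$. We classify the irreducible unipotent representations of $G$ in characteristic 2, where the enhanced Langlands correspondence is known to fail. Those with trivial exponents correspond bijectively, through their generalized Whittaker models, to the rational nilpotent orbits of $G$ itself. The others arise from these by irreducible parabolic induction. On the way we classify, in terms of cuspidal representations, the irreducible representations of any reductive $p$-adic group in any characteristic dividing $q-1$.

Let $F$ be a non-Archimedean local field, with residue field of cardinality $q$ and odd characteristic $p$. Let $E$ be $F$ or a quadratic extension of $F$, and let $V$ be a non-degenerate $\varepsilon$-hermitian $E$-space. The isometry group $G=G(V)$ is symplectic, orthogonal or unitary. We study its smooth representations over an algebraic closure $k$ of $\mathbf F_2$.

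For $\mathrm{GL}_n(F)$, the Langlands correspondence may be reduced modulo any prime $\ell\ne p$ [32], [6]. For classical groups and $\ell=2$, the expected form of the correspondence breaks down. Henniart and Vignéras [16] show that every parameter for $\mathrm{SL}_2(F)$ then has connected centralizer, although one packet has four members. That packet consists of *unipotent* representations: they have level zero and come from the unipotent 2-blocks of finite reductive groups (2.3). We classify the irreducible unipotent representations of every $G$. The labels come from $G$, and not from its dual group.

Let $\mathscr U(V)$ be the set of classes of irreducible unipotent $k$-representations of $G$ whose Jacquet modules have only trivial exponents (2.4). This set plays the role of the fibre above the trivial semisimple parameter, and the general unipotent case reduces to it (5.4). Let $\mathrm{Nil}(V)$ be the set of $G$-orbits of nilpotent elements in the Lie algebra of $G$. For $\mathcal O\in\mathrm{Nil}(V)$, let $m_{\mathcal O}(\pi)$ be the generalized Whittaker multiplicity of $\pi$ (1.4). The set $\mathrm{Nil}(V)$ carries a partial order $\preccurlyeq$, under which a smaller orbit has smaller Jordan type (1.2). An orbit is *distinguished* if its elements centralize no non-trivial split torus of $G$.

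**Main Theorem.** *For each $\mathcal O\in\mathrm{Nil}(V)$, there is a unique $\pi_{\mathcal O}\in\mathscr U(V)$ such that $m_{\mathcal O}(\pi_{\mathcal O})\ne0$ and*
$$m_{\mathcal O'}(\pi_{\mathcal O})\neq0\quad\Longrightarrow\quad\mathcal O'\preccurlyeq\mathcal O .$$
*The map $\mathcal O\mapsto\pi_{\mathcal O}$ is a bijection $\mathrm{Nil}(V)\to\mathscr U(V)$. One has $m_{\mathcal O}(\pi_{\mathcal O})=1$, and $\pi_{\mathcal O}$ is cuspidal if and only if $\mathcal O$ is distinguished.*

For $\mathrm{SL}_2(F)$, the four regular orbits give the packet just mentioned, and the zero orbit gives the trivial representation. In general every orbit occurs, whereas the maximal orbits attached to complex representations of classical groups are always special [21]. The theorem also yields a criterion for congruence.

**Corollary.** *Suppose that $F$ has characteristic zero. Let $\Pi_1,\Pi_2$ be integral $\overline{\mathbf Q}_2$-representations of $G$ of finite length, whose reductions have all their composition factors in $\mathscr U(V)$. Then $\Pi_1\equiv\Pi_2\pmod 2$ if and only if the characters of $\Pi_1$ and $\Pi_2$ agree near the identity.*

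This applies, for instance, to the subquotients of unramified principal series with Satake parameters in $\pm q^{\mathbf Z/2}$.

The proof has two halves. We construct $\pi_{\mathcal O}$ by iterated theta lifting. In characteristic 2 the metaplectic cover splits [29], so the usual parity obstruction to composing lifts is absent. We then count the elements of $\mathscr U(V)$. The count rests on a second theorem, proved in §3 for every reductive group and every prime $\ell$ dividing $q-1$. For cuspidal inducing data, the standard intertwining operators have no poles and are invertible. The irreducible representations with given cuspidal support then correspond to the simple modules of a finite twisted group algebra. For classical groups, the cuspidal representations of all levels are listed in [19]. We make no attempt here to label the non-unipotent ones by orbits, and we do not treat $p=2$ outside §3.

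The closest earlier results concern finite groups. Geck [12] and Chaneb [7] label the unipotent 2-modular characters of finite classical groups by unipotent classes, and we use their work. Distinguished orbits also carry the cuspidal data in the Springer theory of classical groups modulo 2 [1]. The construction of representations from orbits by iterated lifting is familiar in characteristic zero: see [3]. The three properties of the lift proved in §4 are modelled on theorems of Gomez and Zhu [14], of Kudla [18], and of Waldspurger [33] and Pan [25]. We prove them directly, since our chains of lifts need not exist in characteristic zero. Intertwining operators with general coefficients are studied in [8] and [24]. Our way of evaluating them is a form of Smith theory, brought into this subject by Treumann and Venkatesh [28].

## 1. Nilpotent orbits

We collect the linear algebra needed later. In 1.1–1.3, the field $F$ may also be finite of odd characteristic.

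### 1.1

The form on $V$ is linear in the first variable, and $(w,v)=\varepsilon\overline{(v,w)}$. Let $\mathfrak g$ be the Lie algebra of $G$, and $G^\circ$ the group of rational points of the identity component. A subspace is called *isotropic* if the form vanishes on it. A *splitting* of $V$ is a decomposition
$$V=A\oplus V_0\oplus A^*,$$
in which $A$ and $A^*$ are isotropic and in duality, and $V_0=(A\oplus A^*)^\perp$. Let $N_A$ be the unipotent radical of the stabilizer of $A$, and $\mathfrak n_A$ its Lie algebra. We call $V$ *exceptional* if it is an orthogonal hyperbolic plane. In all other cases, the stabilizer in $G^\circ$ of a non-zero $A$ is a proper parabolic subgroup.

Let $X\in\mathfrak g$ be nilpotent. By [27, IV.2], the pair $(V,X)$ is an orthogonal sum of spaces $M_j\otimes J_j$, $j\ge1$. Here $J_j$ is a Jordan block of size $j$ with a fixed invariant form, and $M_j$ is $(-1)^{j-1}\varepsilon$-hermitian. The isometry classes of the $M_j$ are arbitrary, and they classify the pair.

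This decomposition gives an *adapted grading* $V=\bigoplus V_i$. That is, $(V_i,V_j)=0$ unless $i+j=0$, we have $XV_i\subset V_{i-2}$, and $X^i:V_i\to V_{-i}$ is bijective for $i\geq 0$. Every adapted grading arises in this way, so any two are conjugate under the centralizer of $X$.

The element $X$ is distinguished when all the $M_j$ are anisotropic. Otherwise, $V$ has a splitting into graded $X$-stable subspaces, with $A\ne0$.

### 1.2

For $j\ge0$, give the space
$$V^{(j)}(X)=V/\operatorname{Ker}X^j$$
the non-degenerate $(-1)^j\varepsilon$-hermitian form $(X^jv,w)$. By Witt cancellation and descending induction, these spaces determine the $M_j$.

We write $X\preccurlyeq Y$ if $V^{(j)}(X)$ embeds isometrically in $V^{(j)}(Y)$ for every $j$. This defines a partial order on $\mathrm{Nil}(V)$. If $X\preccurlyeq Y$ and $\operatorname{rank}X^j=\operatorname{rank}Y^j$ for all $j$, then $X$ and $Y$ are conjugate. So a strictly smaller orbit has strictly smaller Jordan type, and hence smaller dimension.

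The element $X$ induces a nilpotent element $\nabla X$ of the Lie algebra of $V'=V^{(1)}(X)$. It satisfies $V'^{(j)}(\nabla X)=V^{(j+1)}(X)$.

Fix $E$ and $\varepsilon$. Let $D(t)$ be the generating series, by $\dim V$, for the isomorphism classes of pairs $(V,X)$ with $X$ distinguished. The classification of anisotropic forms shows that, for finite $F$, the series $D(t)$ is
$$\prod_{j\text{ odd}}(1+t^j)^2,\qquad\prod_{j\text{ even}}(1+t^j)^2,\qquad\prod_{j\ge1}(1+t^j)\tag{1.2.1}$$
in the orthogonal, symplectic and unitary cases respectively. For local $F$, it is the square of the corresponding series. The Witt decomposition of the $M_j$ gives
$$\sum_V|\mathrm{Nil}(V)|\,t^{\dim V}=D(t)\prod_{j\ge1}(1-t^{2j})^{-1}.\tag{1.2.2}$$

### 1.3

**Lemma.** *Let $F$ be finite. Let $f$ be a $G$-invariant function on the nilpotent elements of $\mathfrak g$, with values in a field of characteristic zero. Suppose that $\sum_{Y\in X+\mathfrak n_A}f(Y)=0$ whenever $X$ is nilpotent and preserves a splitting with $A\ne0$. If $f$ vanishes on distinguished elements, then $f=0$.*

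*Proof.* Suppose not, and choose $X$ in the support of $f$ with $\sum_j\operatorname{rank}X^j$ maximal. It preserves a splitting with $A\ne0$. Let $Y\in X+\mathfrak n_A$ and $j\geq 0$. Choose a complement $B\oplus C\oplus B^*$ to $\operatorname{Ker}X^j$, with summands in $A$, $V_0$, $A^*$ respectively.

The forms $(X^jv,w)$ and $(Y^jv,w)$ both vanish on $B\times(B\oplus C)$. They agree on $C\times C$ and on $B\times B^*$. Each therefore makes $B\oplus C\oplus B^*$ the orthogonal sum of a copy of $C$ and a hyperbolic space. Hence $X\preccurlyeq Y$.

By the choice of $X$, either $f(Y)=0$ or $Y$ is conjugate to $X$. The sum in the hypothesis is then a positive multiple of $f(X)$, which is a contradiction. ∎

### 1.4

From now on $F$ is local. Fix a character $\psi:F\to k^\times$, trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$. We write $\operatorname{Tr}$ for the trace over $F$. All modulus characters with values in $k$ are trivial.

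Given $X$ and an adapted grading, let $N_X$ (resp. $U_X$) be the group of $g\in G$ such that $g-1$ raises degrees by at least 1 (resp. 2). The formula
$$\psi_X(u)=\psi\big(\tfrac12\operatorname{Tr}X(u-1)\big)$$
defines a character of $U_X$, fixed by $N_X$. Let $\mathrm{Wh}_X(\pi)$ be the largest quotient of $\pi$ on which $U_X$ acts by $\psi_X$.

We define $m_X(\pi)$ to be the length of $\mathrm{Wh}_X(\pi)$ as an $N_X$-module. It depends only on the orbit $\mathcal O$ of $X$, and is also written $m_{\mathcal O}(\pi)$. The group $N_X$ acts through a Heisenberg group, so this is the multiplicity of [23]. The functor $\mathrm{Wh}_X$ is exact, since $U_X$ is an increasing union of open pro-$p$ subgroups.

**Lemma.** *Let $\mathcal F$ be a $U_X$-equivariant sheaf on a locally profinite space $\mathcal Y$. Suppose that each point is fixed by some $u\in U_X$ which acts on the stalk by a scalar other than $\psi_X(u)$. Then $\mathrm{Wh}_X\big(\Gamma_c(\mathcal Y,\mathcal F)\big)=0$.*

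*Proof.* Fix an increasing sequence of open pro-$p$ subgroups with union $U_X$. Let $s$ be a section and $y$ a point of its support. Take a member $C$ of the sequence containing the element $u$ given at $y$. The projection of $s$ to the $\psi_X$-eigenspace of $C$ vanishes at $y$, and so on a $C$-stable compact open neighbourhood of $y$.

Cover the support of $s$ by finitely many such neighbourhoods. List them with the groups $C$ decreasing, and remove from each one its predecessors. This writes $s$ as a sum of sections, each killed by one of the projections. ∎

## 2. Unipotent representations

We define the set $\mathscr U(V)$ and bound the number of its cuspidal elements. The general theory of smooth representations is taken from [31].

### 2.1

Let $\Gamma^\circ$ be the group of rational points of a connected reductive group over a finite field of odd characteristic. The Lusztig series attached to elements of 2-power order form a union of 2-blocks [4]. A $k$-representation is *unipotent* if it lies in these blocks. The property is preserved by duality and by Harish-Chandra induction and restriction.

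Suppose that $\Gamma^\circ$ is normal in $\Gamma$, with quotient a 2-group. We call a representation of $\Gamma$ unipotent if its restriction is. By Green's theorem, exactly one irreducible $k$-representation of $\Gamma$ lies over each irreducible $k$-representation of $\Gamma^\circ$.

We quote three results.

**(2.1.1)** *If $\Gamma^\circ$ is a symplectic, special orthogonal or unitary group, its irreducible unipotent Brauer characters have linearly independent restrictions to the set of unipotent elements.*

Indeed, [11], [12] and [7, §2] give basic sets for these blocks whose matrices of scalar products with the generalized Gelfand–Graev characters are unitriangular. The latter characters are supported on unipotent elements. (Tori are trivial cases, and $\mathrm{SO}_4^\pm$ reduces to $\mathrm{SL}_2$ by Clifford theory.)

**(2.1.2)** *The finite group $\mathrm{GL}_n$ has one irreducible cuspidal unipotent $k$-representation if $n$ is a power of 2, and none otherwise* [17].

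**(2.1.3)** *Let $\chi\otimes\chi'$ occur in the Weil character of a finite dual pair of type I. If $\chi'$ lies in the Lusztig series of an element of 2-power order, then so does $\chi$* [2], [26, §§5–7].

### 2.2

Let $\varpi$ be a prime element of $E$, and normalize the valuation by $\operatorname{val}\varpi=1$. We take $\bar\varpi=-\varpi$ if $E/F$ is ramified, and $\varpi\in F$ otherwise.

The building of $G^\circ$ is the set of *self-dual norms* on $V$ [5]. These are the functions
$$\alpha\Big(\sum x_ee\Big)=\min_e\big(\operatorname{val}x_e+\alpha(e)\big),$$
where $e$ runs through a basis of the following kind. It consists of hyperbolic pairs $e_{\pm i}$, with $\alpha(e_{\pm i})=\pm a_i\in\mathbf R$, and of an orthogonal basis of the anisotropic kernel, with $\alpha(e)=\frac12\operatorname{val}(e,e)$. Let $K_\alpha$ be the stabilizer of $\alpha$ in $G$. Let $K_\alpha^+$ be the pro-$p$ subgroup of those $g$ for which $g-1$ strictly raises $\alpha$.

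We call $\alpha$ *half-integral* if its values lie in $\frac12\mathbf Z$. Such norms form finitely many $G$-orbits. For half-integral $\alpha$, the graded pieces $\overline V_0$ and $\overline V_{1/2}$ are spaces over the residue field of $E$, with forms induced by $(\ ,\ )$ and $\varpi^{-1}(\ ,\ )$. They determine the pair $(V,\alpha)$ up to isometry, and
$$K_\alpha/K_\alpha^+=G(\overline V_0)\times G(\overline V_{1/2}).$$
Both spaces are of the same kind as $V$, unless $E/F$ is ramified. In that case one is orthogonal and the other symplectic. If $V$ is not exceptional, each vertex of the building is half-integral, and neither of its two spaces is exceptional.

### 2.3

Let $H$ be a connected reductive $p$-adic group. A smooth $k$-representation $\pi$ of $H$ is *unipotent* if it is generated by the unipotent parts of the spaces $\pi^{H_{x,0+}}$, regarded as representations of $H_{x,0}/H_{x,0+}$. Here $x$ runs through the building, and it is enough to take vertices. For $G$, we apply the definition to $G^\circ$.

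We use the standard properties of this notion (see [31, II.5], [9, Appendix] and [20]). A representation is unipotent if and only if it has level zero and every $\pi^{H_{x,0+}}$ is unipotent. Subquotients of unipotent representations are therefore unipotent. Parabolic induction and Jacquet functors preserve admissible unipotent representations. These facts follow from the corresponding ones for level zero, since Mackey's formula and Jacquet's lemma describe the relevant fixed spaces by finite Harish-Chandra functors.

We also use the classification of cuspidal representations of level zero [15].

**(2.3.1)** *An irreducible cuspidal $k$-representation of $H$ of level zero is compactly induced from an irreducible representation of the stabilizer of a vertex $x$, which is trivial on $H_{x,0+}$ and cuspidal on $H_{x,0}/H_{x,0+}$.*

### 2.4

Given a splitting of $V$, let $z_A\in G^\circ$ act as $\varpi$ on $A$, as $1$ on $V_0$ and as $\bar\varpi^{-1}$ on $A^*$. A representation $\pi$ of $G$ has *trivial exponents* if, for every splitting, some power of $z_A-1$ kills $\pi_{N_A}$. This property passes to subquotients. We call $\pi$ *cuspidal* if $\pi_{N_A}=0$ for all $A\ne0$.

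**Definition.** $\mathscr U(V)$ is the set of classes of irreducible unipotent $k$-representations of $G$ with trivial exponents.

**Lemma.** *A finitely generated representation $\pi$ of $G$ with trivial exponents has finite length.*

*Proof.* By [31, II.5.10], it is enough to show that $\pi$ is admissible. Take a Cartan decomposition $G=K_0Z^+K_0$, where $Z^+$ is the monoid generated by the $z_A$, with $A$ in a maximal isotropic flag. Let $S$ be a finite-dimensional $K_0$-stable generating subspace of $\pi$. Let $K$ be a congruence subgroup of $K_0$ which fixes $S$ and has an Iwahori decomposition.

The operators $T_z=e_Kze_K$ are multiplicative on $Z^+$, and $\pi^K$ is spanned by the $K_0T_zS$. Take $z=z_A$ and $v\in\pi^K$. The projection $\pi^K\to\pi_{N_A}$ carries $T_z$ to $z$, and each element of its kernel is killed by a power of $T_z$. Thus $T_z^n(T_z-1)^nv=0$ for some $n$. It follows that $\pi^K$ has finite dimension. ∎

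### 2.5

Let $C(t)$ be the generating series, by $\dim V$, for the isomorphism classes of pairs $(V,\sigma)$, where $V$ is not exceptional and $\sigma$ is a $G$-orbit of irreducible cuspidal unipotent representations of $G^\circ$. Since $(G:G^\circ)\le2$, exactly one irreducible $k$-representation of $G$ lies over each such orbit. So $C(t)$ also counts the cuspidal elements of the sets $\mathscr U(V)$.

**Proposition.** *We have $C(t)\le D(t)$, coefficient by coefficient.*

*Proof.* First let $\Gamma$ be the isometry group of a non-exceptional space over a finite field. Take a $\Gamma$-orbit of irreducible cuspidal unipotent Brauer characters of $\Gamma^\circ$. Restrict their sum to the unipotent elements, and transport it to the nilpotent elements by the Cayley transform. By cuspidality, the resulting function satisfies the summation condition of 1.3 Lemma. By (2.1.1), the functions coming from different orbits are linearly independent. The lemma shows that the number of orbits is at most the number of distinguished nilpotent orbits of $\Gamma$.

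Now take a pair $(V,\sigma)$. By (2.3.1) and Green's theorem, it is determined by the two spaces $\overline V_0$, $\overline V_{1/2}$ of a vertex, together with one orbit as above for each of them. So $C(t)$ is bounded by the product of the two corresponding series (1.2.1). In every case that product is $D(t)$. ∎

## 3. Intertwining operators

In this section only, $p$ is arbitrary, $\ell$ is any prime dividing $q-1$, and $R$ is an algebraically closed field of characteristic $\ell$. We let $G$ be the group of $F$-points of a linear algebraic group whose identity component is reductive, and define $G^\circ$ as before. Modulus characters with values in $R$ are trivial.

Let $M$ be a Levi subgroup of $G^\circ$, and $\tau$ an irreducible cuspidal $R$-representation of $M$. For a parabolic subgroup $P$ of $G^\circ$ with Levi component $M$, we write $r_P$ for the Jacquet functor and put $I_P=\operatorname{Ind}_P^G\tau$. This representation has finite length. Every irreducible representation of $G$ embeds in some $I_P$, and determines the pair $(M,\tau)$ up to conjugacy. Let $\Omega_\tau$ be the stabilizer of $\tau$ in the finite group $N_G(M)/M$.

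**Theorem.**

1. *The isomorphism class of $I_P$ does not depend on $P$.*
2. *The algebra $\operatorname{End}_G(I_P)$ is a twisted group algebra of $\Omega_\tau$.*
3. *The map $\pi\mapsto\operatorname{Hom}_G(\pi,I_P)$ is a bijection from the classes of irreducible subrepresentations of $I_P$ to the classes of simple modules over this algebra.*

The proof occupies 3.1–3.3.

### 3.1

Integrals over pro-$p$ groups are taken with total mass 1.

**Lemma.** *Let $\theta$ be an automorphism of a pro-$p$ group $C$, with $\theta^\ell=1$. If $f$ is a locally constant, $\theta$-invariant function from $C$ to an $R$-vector space, then $\int_Cf=\int_{C^\theta}f$.*

*Proof.* The function factors through a finite quotient $\overline C$ on which $\theta$ acts. Free $\theta$-orbits contribute zero both to $\sum_{\overline C}f$ and to $|\overline C|\in R$. Since $\ell\ne p$, the map $C^\theta\to\overline C{}^\theta$ is surjective. ∎

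Suppose, here and in 3.2, that $G=G^\circ$ and that $P=MN$ is maximal, with opposite $\overline P=M\overline N$. Let $\lambda$ be the relative fundamental coweight of the adjoint group which defines $P$. Let $\zeta\in F^\times$ have order $\ell$. Conjugation by $\lambda(\zeta)$ is an automorphism $\theta_0$ of $G$ of order $\ell$. It is trivial on $M$ and preserves $N$ and $\overline N$.

Let $G_1$ be given by the identity component of its fixed group. This is a proper reductive subgroup, and $N\cap G_1=N^{\theta_0}$. Either $G_1=M$, or $P\cap G_1$ is a maximal parabolic subgroup of $G_1$. Iterating, we get groups
$$G=G_0\supset G_1\supset\dots\supset G_s=M$$
and automorphisms $\theta_i$ of $G_i$, $0\le i<s$.

Call a compact open subgroup $C$ of $N$ or $\overline N$ *good* if each $C\cap G_i$ is $\theta_i$-stable. The intersections with Moy–Prasad groups $G_{x,r}$, for $x$ in the building of $M$ and $r>0$, are good. Indeed, they are products over root subgroups, on which each $\theta_i$ acts by roots of unity. The family of good subgroups is $M$-stable, so it has arbitrarily large and arbitrarily small members.

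Call a locally constant function $f$ on $G$ *symmetric* if each $f|_{G_i}$ is $\theta_i$-invariant. For such $f$, and good $C\subset\overline N$, $D\subset N$, repeated use of the lemma gives
$$\int_Cf(c)\,dc=\int_{C\times D}f(cd)\,dc\,dd=f(1).\tag{3.1.1}$$
The same argument, applied to the characteristic function of a good subgroup $C'\subset C$, gives $(C:C')=1$ in $R$. So a single Haar measure on $\overline N$ gives mass 1 to all good subgroups, and likewise on $N$.

### 3.2

Let $M^1$ be the group generated by the compact subgroups of $M$. Put $\mathcal R=R[M/M^1]$, and let $\tilde\tau=\tau\otimes\mathcal R$ be the universal unramified twist of $\tau$. Set $\tilde I_P=\operatorname{Ind}_P^{G^\circ}\tilde\tau$. For any $P$, maximal or not,
$$\operatorname{End}_{\mathcal RG^\circ}(\tilde I_P)=\mathcal R.\tag{3.2.1}$$
Indeed, the geometric lemma filters $r_P\tilde I_P$ by the $\tilde\tau^w$, $w\in N_{G^\circ}(M)/M$, with $\tilde\tau$ as top quotient. For $w\ne1$, the centre of $M$ acts on $\tilde\tau^w$ and $\tilde\tau$ by different characters with values in the domain $\mathcal R$. There is then no non-zero $\mathcal RM$-map $\tilde\tau^w\to\tilde\tau$.

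**Proposition.** *Let $P$ be maximal and $f\in\tilde I_P$. The integral $Jf(g)=\int_Cf(cg)\,dc$ has the same value for all sufficiently large good subgroups $C$ of $\overline N$. It defines an isomorphism $J:\tilde I_P\to\tilde I_{\overline P}$.*

*Proof.* Fix good subgroups $C_0\subset\overline N$, $D_0\subset N$. For $v\in\tilde\tau$, let $f_v\in\tilde I_P$ be supported on $PC_0$, with value $v$ on $C_0$. If there is an element $w\in N_G(M)\smallsetminus M$, let $f'_v$ be supported on the open set $PwD_0$, with value $v$ on $wD_0$.

We check that these functions are symmetric. Clearly $f_v$ is $\theta_0$-invariant. Uniqueness of the decomposition in $NM\overline N$ shows that $f_v|_{G_1}$ is the analogous function on $G_1$, and we can iterate.

Next, $\theta_0(w)=zw$, where $z$ is central in $M$ and $z^\ell=1$. Such an element acts trivially on $\tilde\tau$, so $f'_v$ is $\theta_0$-invariant. If an element $nmwd$ of $NMwD_0$ lies in $G_1$, uniqueness of the decomposition shows that $n$ and $d$ are $\theta_0$-fixed. They lie in $G_1$, and hence so does $w$. Thus $f'_v|_{G_1}$ is either zero or the analogous function on $G_1$, and again we iterate.

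By the geometric lemma and cuspidality, $\tilde I_P$ is spanned by functions of three kinds: those supported in $P\overline N$, those of the form $nf-f$ with $n\in\overline N$, and the $f'_v$. For the first two kinds, $\int_Cf$ is constant for large good $C$. For the third, it is $f'_v(1)=0$ by (3.1.1). So the stable value exists for every $f$. It is $\overline N$-invariant and $M$-equivariant, and so defines $J$.

Let $J':\tilde I_{\overline P}\to\tilde I_P$ be defined in the same way. Taking first $D$ and then $C$ large, we get from (3.1.1) that
$$J'Jf_v(1)=\int_{C\times D}f_v(cd)\,dc\,dd=v.$$
By (3.2.1), $J'J=1$. Symmetrically, $JJ'=1$. ∎

### 3.3

We prove the theorem. Let $P=MN_P$ and $Q=MN_Q$ be any two parabolic subgroups of $G^\circ$ with Levi component $M$. If they are adjacent, 3.2 Proposition and induction in stages give an isomorphism $\tilde I_P\to\tilde I_Q$. In general we compose such isomorphisms along a minimal gallery. We then specialize at the trivial character of $M/M^1$ and induce to $G$. This gives an isomorphism $J_{Q|P}:I_P\to I_Q$, proving (1).

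By (3.2.1), all $\mathcal R$-linear isomorphisms $\tilde I_P\to\tilde I_Q$ specialize to non-zero multiples of $J_{Q|P}$. Hence the $J_{Q|P}$ are compatible, up to scalars, with composition and with conjugation by $N_G(M)$.

By construction, $J_{Q|P}f(g)$ is an iterated integral of $f$ over large subgroups of the root groups in $N_Q\cap\overline N_P$. It therefore equals $\int_{N_Q\cap\overline N_P}f(ug)\,du$ whenever the integrand has compact support.

Let $w\in\Omega_\tau$ be represented by $n$. Choose a linear automorphism $\phi$ of $\tau$ with $\phi\tau(m)=\tau(nmn^{-1})\phi$, and put
$$T_wf(g)=\phi\big(J_{n^{-1}Pn|P}f(n^{-1}g)\big).$$
Then $T_w\in\operatorname{Aut}_G(I_P)$ and $T_wT_{w'}\in R^\times T_{ww'}$. If the restriction of $f$ to the cell $Pn^{-1}P$ has compact support modulo $P$, then $T_wf(1)$ is the image under $\phi$ of the integral of $f$ over that cell.

In any non-empty set of these cells, one lies in the closure of no other. We can choose $f$ which vanishes on the others, and has compact support and non-zero integral on that one. So the $T_w$ are linearly independent. On the other hand, every $\pi$ of finite length satisfies
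$$\dim\operatorname{Hom}_G(\pi,I_P)\le[r_P\pi:\tau],\tag{3.3.1}$$
and $[r_PI_P:\tau]=|\Omega_\tau|$ by the geometric lemma. This proves (2).

Now let $\pi$ be any subrepresentation of $I_P$. Apply (3.3.1) to the outer terms of the exact sequence
$$0\to\operatorname{Hom}_G(I_P/\pi,I_P)\to\operatorname{End}_G(I_P)\to\operatorname{Hom}_G(\pi,I_P).$$
It follows that the last map is surjective, and that *equality holds in (3.3.1) for every $\pi\subset I_P$.*

Take $\pi$ to be the socle $S$ of $I_P$. Then $\operatorname{End}_G(I_P)$ maps onto the semisimple algebra $\operatorname{End}_G(S)$. By Fitting's lemma, the kernel consists of nilpotent elements, so it is the radical. The simple modules of $\operatorname{End}_G(S)$ are the spaces $\operatorname{Hom}_G(\pi,S)$, for $\pi\subset S$ irreducible. This proves (3). ∎

*Remark.* Part (3) is the analogue of the parametrization of modular Harish-Chandra series of finite groups in [13].

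## 4. Theta lifts

We return to classical groups and to the coefficient field $k$. We compute the effect of a theta lift on Whittaker multiplicities, and show that it preserves the conditions defining $\mathscr U(V)$.

### 4.1

Let $W$ be a symplectic $F$-space. The Heisenberg representation over $k$ is given by operators $\rho(T)$, $T\in W$, with
$$\rho(S)\rho(T)=\psi\big(\tfrac12\langle S,T\rangle\big)\rho(S+T).$$
There is a unique smooth representation $\omega$ of $\mathrm{Sp}(W)$ on the same space such that $\omega(g)\rho(T)\omega(g)^{-1}=\rho(gT)$ [29]. It is given by the usual formulas [22], whose Weil indices and powers of $\sqrt q$ all reduce to 1. Uniqueness holds because $\mathrm{Sp}(W)$ is perfect, and it implies that $\omega$ is compatible with orthogonal sums. We need two further properties.

First, let $I$ be an isotropic subspace of $W$. Then $\omega$ is the space of compactly supported sections of a sheaf on $W/I^\perp$. The stalk $\omega_{I,T}$ at $T$ is the largest quotient on which each $\rho(S)$, $S\in I$, acts as $\psi\langle S,T\rangle$. It is irreducible under $\rho(I^\perp)$, with only scalar endomorphisms.

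Suppose that $g$ preserves $I$ and acts trivially on $I^\perp/I$. The formulas of the mixed model show that $g$ acts trivially on $\omega_{I,0}$. Transporting this by $\rho(T)$, we find that $g$ acts on $\omega_{I,T}$ as
$$\begin{cases}\psi\big({-\tfrac12}\langle gT,T\rangle\big)\,\rho(gT-T)&\text{if }gT-T\in I^\perp,\\[2pt]\psi\big(\tfrac12\langle gT,T\rangle\big)&\text{if }gT-T\in I.\end{cases}\tag{4.1.1}$$

Second, let $B$ be an $\mathfrak o_F$-lattice in $W$ whose annihilator $B^\perp$ under $\psi\langle\ ,\ \rangle$ satisfies $\mathfrak p_FB\subset B^\perp\subset B$.

**(4.1.2)** *The stabilizer of $B$ acts on $\omega^{B^\perp}$ through the reduction modulo 2 of the Weil representation of $\mathrm{Sp}(B/B^\perp)$.*

Indeed, $\omega^{B^\perp}$ is the Heisenberg representation of $B/B^\perp$, so the two actions differ by a character. After adding an orthogonal summand, we may assume that $B/B^\perp$ and $B^\perp/\mathfrak p_FB$ have dimension at least 4. The stabilizer is then generated by root elements, each of which is a commutator or is conjugate to its inverse. It has no non-trivial character with values in $k^\times$.

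### 4.2

Let $V'$ be a $(-\varepsilon)$-hermitian space with isometry group $G'$, and put $W=\operatorname{Hom}_E(V,V')$. Define $T^*:V'\to V$ by $(Tv,x)=(v,T^*x)$. Then $\langle S,T\rangle=\operatorname{Tr}T^*S$ is a symplectic form, and $G\times G'$ acts on $W$ by $T\mapsto g'Tg^{-1}$. For a representation $\pi'$ of $G'$, we set
$$\Theta(\pi')=(\omega\otimes\pi')_{G'}.$$

The element $Y_T=-T^*T$ lies in $\mathfrak g$, and $(Y_Tv,w)=(Tv,Tw)$. For $u\in G$ we have
$$\langle Tu^{-1},T\rangle=\operatorname{Tr}Y_T(u-1).\tag{4.2.1}$$
If $(v,v)=(v,y)=0$, define $b_{v,y}\in\mathfrak g$ and $u_{v,y}\in G$ by
$$b_{v,y}(x)=(x,y)v-\varepsilon(x,v)y,\qquad u_{v,y}=1+b_{v,y}+\tfrac12b_{v,y}^2.$$
For $Y\in\mathfrak g$, one has $\frac12\operatorname{Tr}Yb_{v,y}=\operatorname{tr}_{E/F}(Yv,y)$.

**Proposition.** *Let $X\in\mathfrak g$ be nilpotent.*

1. *If $m_X(\Theta(\pi'))\ne0$, then $V'\cong V^{(1)}(X)\perp Z$ for some $Z$, and $m_{X'}(\pi')\ne0$, where $X'=\nabla X\oplus0$.*
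2. *If $V'=V^{(1)}(X)$, then $m_X(\Theta(\pi'))=m_{\nabla X}(\pi')$.*

*Proof.* Fix an adapted grading, and let $I=\{S\in W:SV_{\ge0}=0\}$. Then $I^\perp/I=\operatorname{Hom}(V_0,V')$. We view $\omega$ as the sections of an $N_X\times G'$-equivariant sheaf on $W/I^\perp=\operatorname{Hom}(V_{>0},V')$.

*Step 1.* Let $\mathcal Y$ be the set of injective maps $t:V_{>0}\to V'$ such that
$$(tv,ty)=(Xv,y),\qquad v,y\in V_{>0}.\tag{4.2.2}$$
It is stable under $N_X\times G'$, and is open in the closed set defined by (4.2.2). We show that $\mathrm{Wh}_X(\omega)=\mathrm{Wh}_X(\Gamma_c(\mathcal Y))$. By exactness, it is enough to verify the hypothesis of 1.4 Lemma at each $t\notin\mathcal Y$. Let $T\in W$ extend $t$.

For $v,y\in V_{>0}$, the element $u_{v,y}$ lies in $U_X$ and is trivial on $V_{\ge0}$. By (4.1.1) and (4.2.1), it acts on the stalk as $\psi(\operatorname{tr}_{E/F}(tv,ty))$. Its image under $\psi_X$ is $\psi(\operatorname{tr}_{E/F}(Xv,y))$. This deals with the case where (4.2.2) fails.

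Suppose that (4.2.2) holds, and that $tv=0$ for some non-zero $v\in V_{>0}$. Let $v_j$ be the lowest non-zero component of $v$. Since $X$ is injective on $V_{>0}$, we have $Xv_j\ne0$, and (4.2.2) forces $j\ge2$.

For $y\in V_{2-j}$, the element $u=u_{v,y}$ lies in $U_X$, and $(u^{-1}-1)V_{\ge0}\subset Ev$. Thus $Tu^{-1}-T\in I$. Also $Y_Tv=0$, so $\operatorname{Tr}Y_T(u-1)=0$ and $u$ acts trivially on the stalk. But $\psi_X(u)=\psi(\operatorname{tr}_{E/F}(Xv_j,y))$, and this differs from 1 for suitable $y$.

*Step 2.* We may now assume that $\mathcal Y$ is not empty, as is certainly the case in (2). Fix $t\in\mathcal Y$. By Witt's theorem, $\mathcal Y$ is the $G'$-orbit of $t$.

Grade $V^{(1)}(X)$ by placing the image of $V_i$ in degree $i-1$. The part of non-negative degree is a copy of $V_{>0}$. By (4.2.2), $t$ embeds this part isometrically in $V'$. The embedding extends to all of $V^{(1)}(X)$, on completing the radical to a hyperbolic space. So $V'=V^{(1)}(X)\perp Z$.

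We place $Z$ in degree 0, and obtain a grading adapted to $X'$. Let $T:V\to V'$ be the natural map. It extends $t$, both $T$ and $T^*$ have degree $-1$, and
$$T^*T=-X,\qquad TT^*=-X',\qquad TV_{\ge2}=V'_{>0}.$$
Let $Q$ be the stabilizer of $t$ in $U_X\times G'$. Step 1 and Frobenius reciprocity give
$$\mathrm{Wh}_X(\Theta(\pi'))=(\omega_{I,T}\otimes\psi_X^{-1}\otimes\pi')_Q.\tag{4.2.3}$$

*Step 3.* Put $I'=\{S\in W:SV_{>0}=0,\ SV_0\subset V'_{>0}\}$ and $\mathcal S=\omega_{I',T}$. The space $I'$ is isotropic, it contains $I$, and $I'^\perp/I'=\operatorname{Hom}(V_0,V'_0)$.

Let $(u,u')\in Q$, with $u'\in U_{X'}$. This element preserves $I'$ and acts trivially on $I'^\perp/I'$, and $u'Tu^{-1}-T\in I'$. The operator $T^*(u'-1)T(u^{-1}-1)$ raises degrees, so has trace zero. By (4.1.1), the element therefore acts on $\mathcal S$ as
$$\psi\big(\tfrac12\operatorname{Tr}T^*u'Tu^{-1}\big)=\psi_X(u)\,\psi_{X'}(u')^{-1}.\tag{4.2.4}$$

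Consider the normal subgroup $Q_0=Q\cap U_X$ of $Q$. It contains $u=u_{v,y}$ for $v\in V_{\ge2}$ and $y\in V_0$. The corresponding elements $S=Tu^{-1}-T$ generate $I'/I$ as a group. By the first formula of (4.1.1), the relation $u=\psi_X(u)$ on $\omega_{I,T}$ is equivalent to $\rho(S)=\psi\langle S,T\rangle$. Together with (4.2.4), this shows that $\mathcal S$ is the space of $(Q_0,\psi_X)$-coinvariants of $\omega_{I,T}$. We may thus replace $\omega_{I,T}$ by $\mathcal S$ in (4.2.3).

Every $u'\in U_{X'}$ preserves $tV_{>0}$, and $t^{-1}u't$ extends to an element of $U_X$. So the image of $Q$ in $G'$ contains $U_{X'}$. By (4.2.4), the space (4.2.3) is a quotient of $\mathcal S\otimes\mathrm{Wh}_{X'}(\pi')$. This proves (1).

*Step 4.* Let $Z=0$, so that $tV_{>0}=V'_{\ge0}$. Take $d=1$ or $2$, and $g'\in G'$. If $g'-1$ raises degrees by at least $d$ on $V'_{\ge0}$, then by duality it does so on $V'$. Hence the image of $Q$ in $G'$ is exactly $U_{X'}$, and
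$$\mathrm{Wh}_X(\Theta(\pi'))=\mathcal S\otimes\mathrm{Wh}_{X'}(\pi').$$
For the same reason, the stabilizer $\tilde Q$ of $t$ in $N_X\times G'$ has image $N_{X'}$ in $G'$. It maps onto $N_X$, and the action of $N_X$ is given by the diagonal action of $\tilde Q$.

The elements $(u_{v,y},1)$, with $v\in V_1$ and $y\in V_0$, lie in $\tilde Q$. By (4.1.1) they act on $\mathcal S$ as multiples of operators $\rho(S)$, where the $S$ generate $I'^\perp/I'$. So every $N_X$-submodule has the form $\mathcal S\otimes L$. Such a subspace is $\tilde Q$-stable exactly when $L$ is $N_{X'}$-stable. The two lengths therefore agree. ∎

### 4.3

**Proposition.** *If $\pi'$ has trivial exponents, then so does $\Theta(\pi')$.*

*Proof.* Take a splitting of $V$, and put $I=\{S\in W:S(A\oplus V_0)=0\}$. We view $\omega$ as the sections of a sheaf on $\operatorname{Hom}(A,V')$. The group $N_A$ fixes every point, so its coinvariants may be taken stalk by stalk. Given $t:A\to V'$, let $T$ be its extension by zero and put $A'=tA$.

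If $A'$ is not isotropic, some $u_{v,y}$ with $v,y\in A$ acts on the stalk by a non-trivial scalar, and the coinvariants vanish.

If $A'$ is isotropic, then $Y_T=0$. Put $I'=\{S\in W:SA=0,\ SV_0\subset A'\}$. Using the $u_{v,y}$ with $v\in A$ and $y\in V_0$, we see as in Step 3 above that the space of coinvariants is $\mathcal F_t=\omega_{I',T}$. The group $N_{A'}$ and the element $(z_A,z_{A'})$ fix $T$, preserve $I'$, and act trivially on $I'^\perp/I'$. By (4.1.1), they act trivially on $\mathcal F_t$.

Stratify the set of $t$ with isotropic image by rank. This gives a finite filtration of $\Theta(\pi')_{N_A}$. Each graded piece is a quotient of a space $(\Gamma_c(\mathcal Z,\mathcal F)\otimes\pi')_{G'}$, where $\mathcal Z$ is a stratum.

The map $t\mapsto\operatorname{Ker}t$ makes this space the sections of a sheaf on a Grassmannian of $A$, on which $z_A$ acts fibrewise. By Witt's theorem, the non-empty fibres of the map are $G'$-orbits. So each stalk is a quotient of some $\mathcal F_t\otimes\pi'_{N_{A'}}$, with $z_A$ acting as $1\otimes z_{A'}$. There are only finitely many $G'$-orbits of subspaces $A'$, so a single power of $z_A-1$ kills all the stalks. ∎

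### 4.4

Fix a half-integral norm $\alpha'$ on $V'$, and write $K'^+=K_{\alpha'}^+$. For a self-dual norm $\alpha$ on $V$ and $r\in\mathbf R$, put
$$W_r(\alpha)=\{T\in W:\alpha'(Tv)\ge\alpha(v)+r\text{ for all }v\ne0\}.$$
Define $W_{r+}(\alpha)$ by strict inequality. The annihilator of $W_{r+}(\alpha)$ is $W_{-r}(\alpha)$. By (4.1.2), the group $K'^+$ acts trivially on $\omega^{W_{0+}(\alpha)}$.

**Lemma.** *The space $\omega^{K'^+}$ is the sum of the $\omega^{W_{0+}(\alpha)}$, as $\alpha$ runs through the half-integral norms on $V$.*

*Proof.* We start with a rounding procedure. Let $\alpha$ be given by a basis as in 2.2, and let $r\ge0$. Since $\alpha'$ is half-integral, the lattice $W_{r+}(\alpha)$ depends only on the integers $\lfloor2r\rfloor$ and $\lfloor2(r\pm a_i)\rfloor$. It shrinks as they increase. Put $r_1=\frac14\lfloor4r\rfloor$, and define $\alpha_1$ by replacing $a_i$ with $\frac12\lfloor2(r+a_i)\rfloor-r_1$. Since
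$$\lfloor2(r+a_i)\rfloor+\lfloor2(r-a_i)\rfloor\le\lfloor4r\rfloor,$$
we have $W_{r_1+}(\alpha_1)\subset W_{r+}(\alpha)$. If $r_1=0$, then $\alpha_1$ is half-integral.

Let $\mu$ be a non-zero $K'^+$-invariant linear form on $\omega$. We must show that it is non-zero on one of the given subspaces. Choose $\alpha$ and $r\in\frac14\mathbf Z_{\ge0}$, with $r$ minimal, such that $\mu$ is non-zero on $\omega^{W_{r+}(\alpha)}$. If $r=0$, rounding completes the proof. Suppose therefore that $r>0$.

Decomposing under $W_{0+}(\alpha)$, we find $T\in W_{-r}(\alpha)$ and $\xi\in\omega^{W_{0+}(\alpha)}$ such that $\mu(\rho(T)\xi)\ne0$. Let $b$ lie in the Lie algebra of $G'$ and raise $\alpha'$ by at least $2r$. Its Cayley transform $g'=(1+\frac b2)(1-\frac b2)^{-1}$ lies in $K'^+$, and $g'T-T\in W_r(\alpha)$. Hence
$$\omega(g')\rho(T)\xi=\rho(g'T)\xi=\psi\big(\tfrac12\operatorname{Tr}TT^*b\big)\,\rho(T)\xi.$$
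The scalar must be 1 for all such $b$. So $TT^*$ raises $\alpha'$ by strictly more than $-2r$. That is,
$$\operatorname{val}(T^*x,T^*y)>\alpha'(x)+\alpha'(y)-2r,\qquad x,y\in V'\smallsetminus\{0\}.$$

This says that the map of degree $-r$ induced by $T^*$ on the associated graded spaces has isotropic image. By Hensel's lemma, that image lifts to the subspace $A$ of a splitting of $V$ compatible with $\alpha$. The component of $T^*$ in $V_0\oplus A^*$ then raises norms by strictly more than $-r$.

Let $\alpha_s$ be the self-dual norm equal to $\alpha+s$ on $A$, to $\alpha$ on $V_0$ and to $\alpha-s$ on $A^*$. For small $s>0$ and $r'=r-s$, we have
$$T\in W_{-r'}(\alpha_s),\qquad W_{r'+}(\alpha_s)\subset W_{0+}(\alpha).$$
So $W_{r'+}(\alpha_s)$ fixes $\rho(T)\xi$. Rounding $(\alpha_s,r')$ now contradicts the minimality of $r$. ∎

**Proposition.** *If $\pi'\in\mathscr U(V')$, then $\Theta(\pi')$ has finite length and all its composition factors lie in $\mathscr U(V)$.*

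*Proof.* Choose $\alpha'$ such that $\tau'=\pi'^{K'^+}$ is non-zero. This is a finite-dimensional unipotent representation of $K_{\alpha'}/K'^+$, and it generates $\pi'$. So $\omega^{K'^+}\otimes\tau'$ maps onto $\Theta(\pi')$. By the lemma, $\Theta(\pi')$ is the sum of the images of the finite-dimensional spaces
$$(\omega^{W_{0+}(\alpha)}\otimes\tau')_{K_{\alpha'}},\qquad\alpha\text{ half-integral}.\tag{4.4.1}$$
These norms form finitely many $G$-orbits, so $\Theta(\pi')$ is finitely generated.

For each such $\alpha$,
$$W_0(\alpha)/W_{0+}(\alpha)=\operatorname{Hom}(\overline V_0,\overline V{}'_0)\oplus\operatorname{Hom}(\overline V_{1/2},\overline V{}'_{1/2}).$$
By (4.1.2), the space $\omega^{W_{0+}(\alpha)}$ is the reduction of the Weil representation of a product of two finite dual pairs. Let $e$ and $e'$ be the idempotents of the unipotent blocks on the two sides. By (2.1.3), the element $(1-e)e'$ kills this Weil representation, and so also its reduction. Thus (4.4.1) is a unipotent representation of $K_\alpha/K_\alpha^+$, and $\Theta(\pi')$ is unipotent. The result follows from 4.3 Proposition and 2.4 Lemma. ∎

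## 5. Main Theorem

We construct the representations $\pi_{\mathcal O}$, show that there are no others, and draw the consequences stated in the introduction.

### 5.1

We construct, by induction on $\dim V$, a representation $\pi_{\mathcal O}\in\mathscr U(V)$ such that
$$m_{\mathcal O}(\pi_{\mathcal O})=1,\qquad m_{\mathcal O'}(\pi_{\mathcal O})=0\ \text{ unless }\ \mathcal O'\preccurlyeq\mathcal O.\tag{5.1.1}$$
If $V=0$, there is nothing to do. Otherwise take $X\in\mathcal O$ and put $V'=V^{(1)}(X)$. This space has smaller dimension, so the orbit of $\nabla X$ provides a representation $\pi'\in\mathscr U(V')$.

By 4.4 Proposition, $\Theta(\pi')$ has finite length, with composition factors in $\mathscr U(V)$. By 4.2 Proposition (2), $m_X(\Theta(\pi'))=1$. Exactly one composition factor therefore has $m_X\ne0$. We call it $\pi_{\mathcal O}$.

Suppose that $m_Y(\pi_{\mathcal O})\ne0$. By 4.2 Proposition (1) and induction, $V^{(1)}(Y)$ embeds in $V^{(1)}(X)$ and $\nabla Y\oplus0\preccurlyeq\nabla X$. The second relation says that $V^{(j)}(Y)$ embeds in $V^{(j)}(X)$ for $j\ge2$. Thus $Y\preccurlyeq X$, and (5.1.1) holds.

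Since $\preccurlyeq$ is a partial order, the map $\mathcal O\mapsto\pi_{\mathcal O}$ is injective.

### 5.2

We bound $|\mathscr U(V)|$ using the theorem of §3, which applies because $q$ is odd. Any $\pi\in\mathscr U(V)$ embeds in a representation $I_P=\operatorname{Ind}_P^G\tau$, where
$$M=\prod_i\mathrm{GL}_{n_i}(E)\times G(V_0)^\circ,\qquad\tau=\bigotimes_i\delta_i\otimes\sigma.\tag{5.2.1}$$
Here $V_0$ is not exceptional, and the $\delta_i$ and $\sigma$ are irreducible, cuspidal and unipotent.

By (2.1.2) and (2.3.1), each $n_i$ is a power of 2, and $\delta_i$ is determined by $n_i$ and the scalar $\delta_i(\varpi)$. That scalar is 1, because $\pi$ has trivial exponents. Let $r_a$ be the number of $i$ with $n_i=2^a$. The space $V$ and the $G$-conjugacy class of $(M,\tau)$ are determined by the $r_a$, the space $V_0$, and the $G(V_0)$-orbit of $\sigma$.

The group $N_G(M)/M$ consists of the signed permutations of blocks of equal size, extended by $G(V_0)/G(V_0)^\circ$. So $\Omega_\tau$ maps onto $\prod_a\mathfrak S_{r_a}$, with kernel a 2-group. A twisted group algebra over $k$ has at most as many simple modules as the group has classes of elements of odd order. That number is unchanged on dividing by a normal 2-subgroup. For $\mathfrak S_r$, it is the number of partitions of $r$ into odd parts. Therefore
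$$\sum_V|\mathscr U(V)|\,t^{\dim V}\le C(t)\prod_{a\ge0}\ \prod_{j\text{ odd}}(1-t^{2^{a+1}j})^{-1}=C(t)\prod_{j\ge1}(1-t^{2j})^{-1}.$$

By 2.5 Proposition and (1.2.2), the right side is at most $\sum_V|\mathrm{Nil}(V)|\,t^{\dim V}$. But 5.1 gives $|\mathscr U(V)|\ge|\mathrm{Nil}(V)|$ for each $V$. All these inequalities are thus equalities. Hence $\mathcal O\mapsto\pi_{\mathcal O}$ is a bijection, and $C(t)=D(t)$.

If $\pi_{\mathcal O_1}$ satisfies the conditions imposed on $\pi_{\mathcal O}$ in the Main Theorem, then $\mathcal O\preccurlyeq\mathcal O_1\preccurlyeq\mathcal O$. This gives the uniqueness assertion.

### 5.3

Since $C(t)=D(t)$, it remains only to show that $\mathcal O$ is distinguished whenever $\pi_{\mathcal O}$ is cuspidal. Take $X\in\mathcal O$.

By (2.3.1), the restriction of $\pi_{\mathcal O}$ to $G^\circ$ is a finite direct sum of representations compactly induced from compact open subgroups. The $N_X$-module $\mathrm{Wh}_X(\pi_{\mathcal O})$ is irreducible, so exactly one summand contributes to it. Say that this summand is induced from $J$. As an $N_X$-module it is a direct sum indexed by the double cosets $JgN_X$, and again exactly one of these contributes.

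Suppose that $X$ is not distinguished. There is then a graded $X$-stable splitting with $A\ne0$. The element $z_A$ normalizes $N_X$ and $U_X$, and fixes $\psi_X$. It must preserve the contributing double coset, so $z_A^n\in g^{-1}JgN_X$ for all $n$. But the powers of $z_A$ form an infinite closed discrete subset of $G/N_X$, while the image of $g^{-1}Jg$ is compact. This contradiction proves the Main Theorem. ∎

### 5.4

We now describe all the irreducible unipotent representations of $G$. Choose a set $\Sigma$ of representatives for $k^\times\smallsetminus\{1\}$ modulo inversion. In characteristic 2, inversion has no fixed point on this set. Say that an irreducible unipotent representation of $\mathrm{GL}_m(E)$ is *of type $\Sigma$* if $\delta_i(\varpi)\in\Sigma$ for each $\delta_i$ in its cuspidal support. These representations are parametrized by the modular Langlands correspondence for general linear groups [32].

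**Proposition.** *Take one splitting $V=A\oplus V_0\oplus A^*$ for each possible $m=\dim A\geq 0$. Let $Q=LN_A$ be the stabilizer of $A$, with $L=\mathrm{GL}_m(E)\times G(V_0)$. The representations*
$$\operatorname{Ind}_Q^G(\delta\otimes\pi_{\mathcal O}),\qquad\delta\text{ of type }\Sigma,\quad\mathcal O\in\mathrm{Nil}(V_0),$$
*are irreducible and pairwise inequivalent. Every irreducible unipotent $k$-representation of $G$ is one of them.*

*Proof.* A sign change in a block of (5.2.1) inverts $\delta_i(\varpi)$. So every unipotent cuspidal pair is conjugate to a pair $(M,\tau)$ with all $\delta_i(\varpi)\in\Sigma\cup\{1\}$. Collect the blocks with $\delta_i(\varpi)\in\Sigma$ to form $A$. The pair is then unique up to $L$-conjugacy, and $\Omega_\tau\subset N_L(M)/M$.

Choose $P\subset Q$, and put $I^L=\operatorname{Ind}_{P\cap L}^L\tau$. We have to show that $\operatorname{Ind}_Q^G$ gives a bijection between the classes of irreducible subrepresentations of $I^L$ and of $I_P$. By the theorem of §3, the injection $\operatorname{End}_L(I^L)\to\operatorname{End}_G(I_P)$ is an isomorphism.

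Every subquotient $\eta$ of $I^L$ satisfies $[r_P\operatorname{Ind}_Q^G\eta:\tau]\ge[r_{P\cap L}\eta:\tau]$. Equality holds for $I^L$, and so for every $\eta$. Let $\eta\subset I^L$ be irreducible, and put $\Pi=\operatorname{Ind}_Q^G\eta$. Equality in (3.3.1) now shows that $\operatorname{Hom}_G(\Pi,I_P)$ is the simple module $\operatorname{Hom}_L(\eta,I^L)$.

This module maps onto $\operatorname{Hom}_G(\pi,I_P)$, where $\pi$ is the socle of $\Pi$. Hence $\pi$ is irreducible, and corresponds to the same simple module as $\eta$. It remains to show that $\pi=\Pi$.

Put $P'=(P\cap L)N_{A^*}$. Since $I_{P'}\cong I_P$, equality in (3.3.1) gives $[r_{P'}(\Pi/\pi):\tau]=0$. By second adjointness [10], however, $\tau$ occurs in $r_{P'}\pi_1$ for every irreducible quotient $\pi_1$ of $\Pi$. So $\Pi/\pi=0$. ∎

### 5.5

We finally prove the Corollary, so $F$ has characteristic zero. The restriction of an irreducible $k$-representation of $G^\circ$ to an open pro-$p$ subgroup lifts uniquely to characteristic zero. We use the theorem of Mœglin and Waldspurger [23], as extended to modular coefficients by Tsai [30]. It states that the character of this lift has a local expansion $\sum c_{\mathcal O}\hat\mu_{\mathcal O}$, over the nilpotent orbits of $G^\circ$. The maximal orbits with $c_{\mathcal O}\ne0$ are the maximal orbits with $m_{\mathcal O}\ne0$, and $c_{\mathcal O}=m_{\mathcal O}$ for these orbits.

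If $\Pi_1\equiv\Pi_2\pmod2$, their restrictions to any open pro-$p$ subgroup are equivalent. Their characters then agree near the identity.

Conversely, write the difference of the two reductions as $\sum a_{\mathcal O}\pi_{\mathcal O}$, and suppose that it is non-zero. Choose $\mathcal O$ of maximal dimension with $a_{\mathcal O}\ne0$, and take $X\in\mathcal O$. Let $\mathcal O_1$ be any orbit with $a_{\mathcal O_1}\ne0$. By (5.1.1), no orbit of dimension greater than $\dim\mathcal O$ occurs in the expansion of a $G^\circ$-constituent of $\pi_{\mathcal O_1}$. The coefficient of the $G^\circ$-orbit of $X$ in the expansion of $\pi_{\mathcal O_1}$ is therefore $m_X(\pi_{\mathcal O_1})$. This is 1 if $\mathcal O_1=\mathcal O$, and 0 otherwise.

The expansions of $\Pi_1$ and $\Pi_2$ thus differ by $a_{\mathcal O}$ in that coefficient. Their characters agree on no neighbourhood of the identity. ∎
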